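\documentclass[preprint,tightenlines,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Optimal bounds on the resonance masses in Soft Wall models of the minimal Composite Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how light the spin one resonances of a holographic $SO(5)/SO(4)$ composite Higgs model can be for a given tree-level $S$ parameter, without choosing the background and without an ultraviolet cut-off. The dilaton is any convex function of $z^2$, and the symmetry breaking profile is any function that grows at least as $z^\Delta$, with $1<\Delta\le2$. We prove that
$S\ge 4\pi N\sin^2\theta\,H_{\Delta-1}\ln(1+2f^2/NM_V^2)$, where $N=R/g_5^2$ and $H$ is the harmonic number. For $\Delta=2$ equality holds for exactly one background at each $N$, $f$ and $M_V$, and is approached by models obeying both Weinberg sum rules. For $\Delta<2$ the coefficient is optimal at large $N$. For $\Delta=2$ we also obtain $M_A^2>8\pi v^2/S$, with the best possible constant. With $S\le0.09$ this places the coset resonances above $4.1$~TeV, while an unbroken resonance below $3$~TeV is possible only for $N\sin^2\theta\lesssim0.006$. The couplings of the lightest state are bounded as well.
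\end{abstract}

\maketitle

\section{Introduction}

In the Minimal Composite Higgs Model (MCHM)~\cite{ACP} the Higgs doublet consists of the Goldstone bosons of a strong sector in which $SO(5)$ breaks to $SO(4)$. Their decay constant $f$ is related to the electroweak scale by $v=f\sin\theta$. The strong sector also contains spin one resonances along the unbroken and the broken generators, whose lowest masses we call $M_V$ and $M_A$. These states contribute at tree level to the $S$ parameter~\cite{PT}. Bottom-up holography makes the contribution calculable, at the price of choosing two functions of the fifth coordinate $z$: a dilaton and a symmetry breaking profile.

Espriu and Katanaeva~\cite{EK} took the quadratic dilaton of the soft wall (SW) model~\cite{KKSS} and a profile linear in $z$. They found that resonances of $2$--$3$~TeV are compatible with the measured $S$. With that profile $f^2$ diverges logarithmically, so the masses depend on a cut-off and the Weinberg sum rules (WSRs)~\cite{Weinberg} hold only formally. Earlier, Falkowski and P\'erez-Victoria~\cite{FPV} had obtained about $2$~TeV on a SW with a linear spectrum, and less on one with a continuum. Related reductions were found for a bulk Higgs in Refs.~\cite{BGS,CGQ}, and further holographic composite Higgs backgrounds have been built in Refs.~\cite{Erd,EFKK,EFP}. These results concern selected backgrounds. They do not tell whether another choice of the two functions would allow lighter states.

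For general backgrounds, integral representations of $S$ are known and imply $S>0$~\cite{BPR,HY,ACGR,FPV}. Hong and Yee~\cite{HY} also compared a walking and a QCD-like profile on the hard wall at equal decay constant, and showed that the first gives the smaller $S$. Quantitative relations between $S$ and the masses follow if the WSRs are saturated by the lightest multiplets. Then $S=4\pi v^2(M_V^{-2}+M_A^{-2})$ at tree level~\cite{PT,PRS1}, and a one-loop analysis of $S$ and $T$ requires masses above $10$~TeV when both WSRs hold~\cite{PRS2}. That truncation does not apply to a SW, where whole towers contribute.

Here we minimize $S$ over both functions. We allow every dilaton that is convex in $z^2$, which includes the linear SW, steeper power laws and the hard wall. We allow every profile $X(z)$ for which $X/z^\Delta$ is non-decreasing, with $1<\Delta\le2$. The main result is
\be\label{main}
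S\ \ge\ 4\pi N\sin^2\theta\;H_{\Delta-1}\,\ln\left(1+\frac{2f^2}{NM_V^2}\right),
\qquad H_\delta=\psi(1+\delta)+\gamma_E ,
\ee
where $N=R/g_5^2$ and $\psi$ is the digamma function. It holds to all orders in the strength of the breaking.

The case $\Delta=2$, where $H_1=1$, covers all faster growing profiles too. In this case the right-hand side of Eqn.~(\ref{main}) is the exact minimum of $S$ for all $N$, $f$ and $M_V$, and in addition
\be\label{mainA}
S>\frac{8\pi v^2}{M_A^2},
\ee
with an optimal constant. For $\Delta<2$ we show that Eqn.~(\ref{main}) is optimal up to a relative correction of order $f^2/NM_V^2$. The mass estimates of Ref.~\cite{EK} are thus replaced by cut-off independent bounds on an infinite-dimensional family of models.

\section{Holographic framework}

\subsection{5D Lagrangian and the class of backgrounds}

We follow Ref.~\cite{EK} in treating the electroweak gauge bosons as external sources and in working at tree level with the two-derivative action. Its quadratic part is
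\begin{align}\label{action}
S^{(2)}_{5D}=\int d^4x\,dz\,\frac{Ne^{-\Phi}}{z}\Big\{&-\frac14F^A_{\mu\nu}F^{A\mu\nu}
+\frac12(\partial_zA^A_\mu-\partial_\mu A^A_z)^2\nonumber\\
&+\frac{U(z)}2\left[(A^i_\mu-\partial_\mu\pi^i)^2-(A^i_z-\partial_z\pi^i)^2\right]\Big\}.
\end{align}
The index $A$ runs over $SO(5)$ and $i$ over the coset. The mass term $U\propto X^2/z^2$ comes from the expectation value $X(z)\ge0$ of a bulk scalar. It is convenient to define
\be
y=z^2,\qquad n(y)=e^{-\Phi},\qquad u(y)=\frac{U}{4y},\qquad \delta=\Delta-1\in(0,1].
\ee
Primes denote $d/dy$. Integrals written without limits run over $0<y<y_m$, where $y_m\le\infty$ is the end of space. We make two assumptions.
\begin{itemize}
\item[(W)] $\Phi$ is a smooth convex function of $y$, with $\Phi(0)=0$. Either $y_m=\infty$ and $\Phi\to\infty$, or $y_m<\infty$ and Neumann conditions hold there.
\item[(B$_\Delta$)] $u\ge0$ is piecewise continuous on $y>0$ and not identically zero, and $y^{1-\delta}u$ is non-decreasing. Equivalently, $X/z^\Delta$ is non-decreasing.
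\end{itemize}
Breaking on an infrared brane, as in Ref.~\cite{ACP}, is a limit of profiles obeying (B$_2$), so the non-strict inequalities below extend to it. The model of Ref.~\cite{EK} has $\Phi=\kappa^2y$ and $u\propto1/y$, and sits at the endpoint $\Delta=1$.

Assumption (B$_2$) follows from a mild condition on the scalar dynamics. Let $X>0$ solve
$z^5e^\Phi\partial_z(z^{-3}e^{-\Phi}\partial_zX)=m^2(z)R^2X$, where $m^2(z)X$ is the derivative of the potential on the solution. Then $\chi=X/z^2$ satisfies
\be
\partial_z\left(ze^{-\Phi}\partial_z\chi\right)=\frac{e^{-\Phi}}z\left(m^2R^2+4+2z\partial_z\Phi\right)\chi .
\ee
If an operator of dimension two or higher condenses without a source, $z\partial_z\chi\to0$ at the boundary. Hence $\chi$ is non-decreasing provided that the bracket is non-negative. For a growing dilaton it is enough that $m^2(z)$ respects the Breitenlohner--Freedman bound $m^2R^2\ge-4$~\cite{BF} at every $z$.

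\subsection{4D observables}

At Euclidean momentum $Q$ the transverse bulk-to-boundary propagators obey
\be\label{eom}
(n\mathcal V')'=\frac{Q^2}{4y}\,n\mathcal V,\qquad
(n\mathcal A')'=\left(u+\frac{Q^2}{4y}\right)n\mathcal A,
\ee
and equal one at $y=0$. The unbroken and broken correlators are the boundary values of $-2N\mathcal V'$ and $-2N\mathcal A'$. Their ultraviolet logarithms cancel in the difference, which is given by the Wronskian of the two solutions,
\be\label{D}
D(Q^2)=2N\,n(\mathcal V'\mathcal A-\mathcal V\mathcal A')\big|_{y\to0}=2N\int dy\,nu\,\mathcal V\mathcal A .
\ee
In the normalization of Ref.~\cite{EK} (with $g_V^2=1/2$ there) one has $f^2=2D(0)$ and $S=-8\pi\sin^2\theta\,dD/dQ^2|_{0}$.

At $Q=0$ we have $\mathcal V=1$, and $A(y)=\mathcal A(0,y)$ is the Goldstone profile. Since the action is stationary, its $Q^2$ derivative comes from the kinetic term alone. This gives the known expressions~\cite{HY,ACGR}
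\begin{align}
f^2&=4N\mu, & \mu&=-A'(0)=\int dy\,nuA,\label{mu}\\
S&=4\pi N\sin^2\theta\,\sigma=\pi v^2\,\frac\sigma\mu, & \sigma&=\int\frac{dy}y\,n\,(1-A^2).\label{sigma}
\end{align}
Both integrals converge at the boundary, because $u=O(y^{\delta-1})$ there. We write $M_V^2=4\alpha$ and $M_A^2=4\beta$. Then Eqns.~(\ref{main}) and (\ref{mainA}) become
\be\label{goal}
\sigma\ge H_\delta\ln\left(1+\frac{2\mu}\alpha\right),\qquad\qquad \frac\sigma\mu>\frac2\beta .
\ee

\section{Equations of motion and properties of their solutions}

The equations of motion cannot be solved for a general background, so we rely on comparisons. For a density $\rho\ge0$ let $\langle h\rangle_\rho=\int\rho h/\int\rho$, and let $P_\rho(y)=\int_y^{y_m}\rho/\int\rho$ be its tail. Thus $\langle h\rangle_\rho=h(0)+\int h'P_\rho$. If $\rho_1/\rho_2$ is non-decreasing, the two normalized densities cross once. This gives the standard likelihood ratio ordering~\cite{SS}:
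\be\label{order}
\rho_1/\rho_2\ \text{non-decreasing}\ \Rightarrow\ P_{\rho_1}\ge P_{\rho_2}\ \Rightarrow\
\langle h\rangle_{\rho_1}\ge\langle h\rangle_{\rho_2}\ \text{for non-decreasing }h.
\ee
To any positive weight $m(y)$ we associate the increasing function
\be\label{T}
T[m](y)=\int_0^y\frac{dy_1}{m(y_1)}\int_{y_1}^{y_m}\frac{dy_2}{y_2}\,m(y_2).
\ee
It contains only the ratios $m(y_2)/m(y_1)$ with $y_2>y_1$, and therefore
\be\label{Torder}
m_1/m_2\ \text{non-decreasing}\ \Rightarrow\ T[m_1]\ge T[m_2].
\ee

\subsection{Unbroken generators}\label{unbroken}

The profile $V>0$ of the lightest unbroken resonance satisfies
\be
(nV')'=-\frac\alpha y\,nV,\qquad V(0)=0,\qquad V'(0)=1.
\ee
The eigenvalue $\alpha=\alpha[n]$ is the minimum of $\int nh'^2/\int(nh^2/y)$ over functions with $h(0)=0$. In Appendix~\ref{appA} we show that (W) makes $V$ concave. Consequently $0\le V'\le V/y\le1$, and $V/y$ is non-increasing. The flux
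\be
G(y)=nV'=\alpha\int_y^{y_m}\frac{dy_1}{y_1}\,nV
\ee
has $G(0)=1$ and $G'/G=-\alpha V/(yV')\le-\alpha$, so that
\be\label{G}
G(y)\le e^{-\alpha y}.
\ee
The equality $yV'=V$ holds identically only if $V=y$. In that case $n=G=e^{-\alpha y}$ and $y_m=\infty$, which is the linear SW.

We need two consequences. The first, derived in Appendix~\ref{appB}, is that every weight obeying (W) satisfies
\be\label{key}
\big\langle T[n]\big\rangle_{ny^{\delta-1}}\ \ge\ \frac{H_\delta}{\alpha[n]},\qquad 0<\delta\le1,
\ee
with equality for the linear SW.

The second concerns the weight $m=ne^{-2ty}$ with $t\ge0$, which also obeys (W). An integration by parts gives $\int mV'^2=\alpha\int(mV^2/y)+2t\int mVV'$. Using $V$ as a trial function we obtain
\be\label{tilt}
\alpha[ne^{-2ty}]\ \le\ r(t)\equiv\alpha+2t\,\frac{\int dy\,mVV'}{\int dy\,mV^2/y}\ \le\ \alpha+2t .
\ee
The function $r$ is continuous. For $t>0$ the last inequality is strict unless the wall is linear.

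\subsection{Broken generators}\label{broken}

The Goldstone profile minimizes $\int n(A'^2+uA^2)$ with $A(0)=1$. It is positive, and $nA'=-\int_y^{y_m}nuA$. Hence $A$ decreases and $nA'$ vanishes at $y_m$.

Consider two profiles $u_1$, $u_2$ on the same wall. From Eqn.~(\ref{eom}),
\be\label{W}
W(y)\equiv n(A_1'A_2-A_1A_2')=\int_y^{y_m}dy_1\,(u_2-u_1)\,nA_1A_2,\qquad W(0)=\mu_2-\mu_1 .
\ee
Suppose that $u_2\ge u_1$. We have $1-A_2/A_1=\int_0^yW/(nA_1^2)$. Multiplying by $nA_1^2/y$ and integrating, we find
\be
\int\frac{dy}y\,nA_1(A_1-A_2)=\int dy\,W\,T[nA_1^2]'=\int dy\,(u_2-u_1)\,nA_1A_2\,T[nA_1^2].
\ee
The exchanges of integrals are legitimate because all integrands are non-negative. We repeat the calculation for $A_1/A_2-1=\int_0^yW/(nA_2^2)$ and add the two results:
\be\label{slope}
\frac{\sigma_2-\sigma_1}{\mu_2-\mu_1}=\big\langle T[nA_1^2]+T[nA_2^2]\big\rangle_{(u_2-u_1)nA_1A_2}.
\ee
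Here $nA^2$ is the effective warp factor of the broken channel~\cite{HS,ACGR,FPV}.

Next take the pure power $u_\lambda=\lambda y^{\delta-1}$, and label its quantities by $\lambda$. Its Goldstone profile has the property that
\be\label{slow}
e^{\mu_\lambda y}A_\lambda(y)\quad\text{is non-decreasing}.
\ee
To see this, define $Z=-ne^{-\mu_\lambda y}(A_\lambda'+\mu_\lambda A_\lambda)$. Then
\be
Z'=ne^{-\mu_\lambda y}A_\lambda\left(\mu_\lambda^2+\mu_\lambda\Phi'-\lambda y^{\delta-1}\right).
\ee
The bracket is non-decreasing, since $\Phi$ is convex and $\delta\le1$. Thus $Z'$ can change sign only from negative to positive, and $Z$ is largest at an endpoint. As $Z(0)=0$ and $Z(y_m)\le0$, we get $Z\le0$, which is Eqn.~(\ref{slow}).

By Eqn.~(\ref{W}), $\mu_\lambda$ is continuous and strictly increasing in $\lambda$, with $\mu_0=0$. It is unbounded, because Eqns.~(\ref{mu}) and (\ref{slow}) give $\mu_\lambda\ge\lambda\int ne^{-\mu_\lambda y}y^{\delta-1}$. Every value of $f$ is therefore realized by exactly one pure power.

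\section{Two-point functions and the $S$ parameter}

\subsection{Bound in terms of the unbroken mass}\label{boundV}

We first minimize over the profile, extending the comparison of Ref.~\cite{HY}. Let $u$ obey (B$_\Delta$), and choose $\lambda$ so that $\mu_\lambda=\mu$. Apply Eqn.~(\ref{W}) with $u_1=u_\lambda$ and $u_2=u$. The integrand changes sign at most once, from negative to positive, and its total integral is zero. Hence $W\ge0$. Since $(A/A_\lambda)'=-W/(nA_\lambda^2)$,
\be\label{rearr}
A/A_\lambda\ \text{is non-increasing},\qquad A\le A_\lambda,\qquad \sigma\ge\sigma_\lambda .
\ee
The last inequality is strict unless $u=u_\lambda$.

We now bound $\sigma_\lambda$ by turning on the breaking gradually. Take two pure powers with $0\le\lambda_1<\lambda_2$, and set $m=ne^{-2\mu_2y}$. By Eqn.~(\ref{slow}) and $\mu_1<\mu_2$, the ratios $nA_1^2/m$, $nA_2^2/m$ and $nA_1A_2/m$ are non-decreasing. In Eqn.~(\ref{slope}) we may then replace both functions $T$ using Eqn.~(\ref{Torder}), and the density using Eqn.~(\ref{order}). With Eqn.~(\ref{key}) for the weight $m$, followed by Eqn.~(\ref{tilt}), this gives
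\be
\frac{\sigma_2-\sigma_1}{\mu_2-\mu_1}\ \ge\ 2\big\langle T[m]\big\rangle_{my^{\delta-1}}
\ \ge\ \frac{2H_\delta}{\alpha[m]}\ \ge\ \frac{2H_\delta}{r(\mu_2)} .
\ee
We sum the increments over a partition of $[0,\mu]$ and refine it. The result is
\be\label{chain}
\sigma\ \ge\ \sigma_\lambda\ \ge\ \int_0^\mu\frac{2H_\delta\,dt}{r(t)}\ \ge\ H_\delta\ln\left(1+\frac{2\mu}\alpha\right).
\ee
This proves Eqn.~(\ref{main}). Equality in the first step requires a pure power, and equality in the last step requires the linear SW.

\subsection{Optimality}\label{opt}

For $\Delta=2$ the only candidate is $\Phi=\kappa^2y$ with constant $u=\lambda$. This background, with $X\propto z^2$, is known to be solvable~\cite{FPV,BGS}. One has $\alpha=\kappa^2$ and $A=e^{-\mu y}$, where $\mu^2+\kappa^2\mu=\lambda$. The weight $nA^2=e^{-(\kappa^2+2\mu)y}$ is again a linear SW, so both trajectories are linear:
\be\label{spectrum}
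M_V^2(j)=M_V^2\,(j+1),\qquad M_A^2(j)=M_A^2\,(j+1),\qquad M_A^2=M_V^2+\frac{2f^2}N ,
\ee
with $j=0,1,2,\ldots$ Eqn.~(\ref{sigma}) becomes a Frullani integral, $\sigma=\ln(1+2\mu/\kappa^2)$. Thus Eqn.~(\ref{main}) is saturated, and $\kappa$ and $\lambda$ can be chosen to give any $M_V$ and $f$. We call this unique minimizer the extremal model.

For $1<\Delta<2$ take the linear SW with a pure power, and use Eqn.~(\ref{slope}) with $u_1=0$. Since $A$ decreases, Eqns.~(\ref{order}) and (\ref{Torder}) give $\sigma/\mu\le2\langle T[n]\rangle_{ny^{\delta-1}}=2H_\delta/\alpha$. The infimum of $S$ over the class, at fixed $N$, $f$ and $M_V$, therefore obeys
\be\label{twosided}
\frac{\ln(1+\eta)}\eta\ \le\ \frac{M_V^2\,\inf S}{8\pi v^2H_{\Delta-1}}\ \le\ 1,\qquad \eta=\frac{2f^2}{NM_V^2}.
\ee
The two sides coincide as $N\to\infty$. In particular, $H_{\Delta-1}$ cannot be replaced by a larger number in Eqn.~(\ref{main}).

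\subsection{Bound in terms of the broken mass}

Assume (B$_2$), so that $u$ is non-decreasing. Let $B>0$ be the lightest broken mode:
\be
(nB')'=\left(u-\frac\beta y\right)nB,\qquad B(0)=0,\qquad B'(0)=1.
\ee
We use two Wronskians,
\be\label{twoW}
\left[n(V'B-VB')\right]'=\frac{nVB}y\,(\beta-\alpha-yu),\qquad
\left[n(AB'-A'B)\right]'=-\beta\,\frac{nAB}y .
\ee
Both vanish at $y_m$. For finite $y_m$ this is the Neumann condition. For $y_m=\infty$ each of them is eventually monotone, and its product with $y^{-1/2}$ is integrable at infinity by normalizability and the Cauchy--Schwarz inequality. Its limit must then be zero.

The first Wronskian also vanishes at $y=0$, and its derivative can change sign only from positive to negative. It is therefore non-negative, and $B/V$ is non-increasing. Since $V/y$ is non-increasing as well, $uy/B$ is non-decreasing. Eqn.~(\ref{slope}) with $u_1=0$ now gives
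\be\label{axchain}
\frac\sigma\mu=\big\langle T[n]+T[nA^2]\big\rangle_{nuA}
\ >\ 2\big\langle T[nA^2]\big\rangle_{nuA}\ \ge\ 2\big\langle T[nA^2]\big\rangle_{nAB/y}.
\ee
The first inequality is strict because $A$ is not constant.

The last average can be calculated exactly. Put $\zeta=B/A$. The second Wronskian equals $nA^2\zeta'$ and is one at $y=0$. It is thus the tail of the density $nAB/y$, whose total mass is $1/\beta$. Hence
\be
\big\langle T[nA^2]\big\rangle_{nAB/y}=\int dy\,\zeta'(y)\int_y^{y_m}\frac{dy_1}{y_1}\,nA^2
=\int\frac{dy}y\,nAB=\frac1\beta .
\ee
This proves Eqn.~(\ref{mainA}). In the extremal model $SM_A^2\to8\pi v^2$ as $N\to\infty$ at fixed $f$ and $M_V$, so the constant is optimal.

On the linear SW the two masses can be combined. There Eqn.~(\ref{rearr}) says that $-A'/A\ge\mu$, so $m=nA^2$ satisfies $m'\le-(\alpha+2\mu)m$. Using $\int m\zeta'^2=\beta\int(m\zeta^2/y)$ and integrating by parts,
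\be
0\le\int dy\,m\left(\zeta'-\frac\zeta y\right)^2=\int\frac{dy}y\,(\beta m+m')\,\zeta^2
\le(\beta-\alpha-2\mu)\int\frac{dy}y\,m\zeta^2 .
\ee
Thus $2\mu\le\beta-\alpha$. As $t^{-1}\ln(1+t/\alpha)$ decreases with $t$, Eqn.~(\ref{chain}) implies
\be\label{logmean}
S\ \ge\ 8\pi v^2\,\frac{\ln(M_A^2/M_V^2)}{M_A^2-M_V^2}\qquad\text{(linear SW)}.
\ee
The extremal model saturates this for every $M_A>M_V$. The right-hand side is smaller than the single-multiplet value $4\pi v^2(M_V^{-2}+M_A^{-2})$, so the latter is not a lower bound for a tower.

\subsection{Sum rules}\label{wsr}

The first and second WSRs are the statements that $D\to0$ and $Q^2D\to0$ at large $Q^2$. Operator counting gives $D\sim Q^{2-2\Delta}$ for a condensate of dimension $\Delta$. The two sum rules thus correspond to $\Delta>1$ and $\Delta>2$. For the models that establish optimality we can check this directly.

On the linear SW, with $q=Q^2/4\kappa^2$,
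\be
\mathcal V=q\int_0^1ds\,s^{q-1}\exp\left(-\frac{\kappa^2y\,s}{1-s}\right).
\ee
Suppose that $u\le Cy^{d-1}$ for some $d>0$. Using $0<\mathcal A\le1$ in Eqn.~(\ref{D}) and integrating over $y$ first, we get
\be\label{decay}
0<D(Q^2)\le\frac{2NC\,\Gamma(d)\Gamma(1+d)}{\kappa^{2d}}\,\frac{\Gamma(q+1)}{\Gamma(q+1+d)}=O(Q^{-2d}).
\ee
All the models of Section~\ref{opt} therefore obey the first WSR without a cut-off.

To obtain the second one, replace the constant profile by
\be
u=\lambda\min(1,y/y_0).
\ee
This obeys (B$_2$) and has $X\propto z^3$ near the boundary. Eqn.~(\ref{decay}) with $d=2$ gives $D=O(Q^{-4})$, as in QCD. By Eqns.~(\ref{W}) and (\ref{slope}), $\mu_\lambda-\lambda y_0\le\mu\le\mu_\lambda$ and $\sigma\le\sigma_\lambda$. As $y_0\to0$, a vanishing readjustment of $\lambda$ keeps $f$ fixed, and $S$ tends to its extremal value. Requiring both WSRs thus leaves the infimum of $S$ unchanged. This also shows that the failure of the sum rules in Ref.~\cite{EK}, conjectured there to be generic in bottom-up holography, is due to the choice $\Delta=1$.

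\section{Couplings of the lightest resonance}

The canonically normalized unbroken mode is $cV$, where $c^{-2}=\frac N2\int(nV^2/y)$. Its decay constant is $F_V=2Nc$. Eqn.~(\ref{G}) and $V'\le1$ give $\alpha\int(nV^2/y)=\int GV'\le1/\alpha$. Hence
\be\label{FV}
F_V^2\ge\frac N2\,M_V^4,
\ee
with equality only for the linear SW.

The Yang--Mills vertex couples the left and right resonances to a $W$ pair. For $M_W\ll M_V$ the overlap integrals of Ref.~\cite{EK} take the form
\be
g_{L/R\,WW}=\frac{g^2F_V}{4M_V^2}\left[(1\pm\cos\theta)^2+\sin^2\theta\,\langle A^2\rangle_{nV/y}\right].
\ee
Therefore $g_{LWW}\ge\frac{g^2}4\sqrt{N/2}\,(1+\cos\theta)^2$ on every wall obeying (W).

The coupling to a Goldstone pair, and so to longitudinal $W$ bosons, follows by inserting $\pi^i=A\,\pi^i(x)$ and $A^i_z=\partial_z\pi^i$ in the covariant form of Eqn.~(\ref{action}). We normalize it so that a $z$-independent gauge field has unit coupling. With $n(A'^2+uA^2)=(nAA')'$ and two integrations by parts,
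\be
g_{V\pi\pi}=\frac c\mu\int dy\,n\,(A'^2+uA^2)\,V=\frac{F_V}{f^2}\left(1-\langle A^2\rangle_{nV/y}\right).
\ee
In the extremal model $\langle A^2\rangle_{nV/y}=M_V^2/M_A^2$, and
\be\label{gext}
g_{L/R\,WW}=\frac{g^2}4\sqrt{\frac N2}\left[(1\pm\cos\theta)^2+\frac{M_V^2}{M_A^2}\sin^2\theta\right],\qquad
g_{V\pi\pi}=\sqrt{\frac2N}\,\frac{M_V^2}{M_A^2}.
\ee

\section{Numerical values of the masses}

We evaluate the closed formulas for $v=246$~GeV and $S\le S_0=0.09$, the limit used in Ref.~\cite{EK}. Define
\be
M_0=v\sqrt{8\pi/S_0}=4.11\ \text{TeV},\qquad k=\frac{S_0}{4\pi N\sin^2\theta}.
\ee
Under (W) and (B$_2$) our results read
\be\label{masses}
M_V\ge M_0\sqrt{\frac k{e^k-1}},\qquad M_A>M_0 .
\ee
The extremal model reaches the first bound, and then $M_A=M_Ve^{k/2}$. Table~\ref{tab} compares it with the estimates of Ref.~\cite{EK}.

\begin{table}[t]
\centering
\caption{Smallest $M_V$ allowed by $S\le0.09$, in the cut-off model of Ref.~\cite{EK} and among all models obeying (W) and (B$_2$). The last column is $M_A$ in the minimizing model. Masses are in TeV.}
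\begin{tabular}{c|c|c|c|c}
$\ \sin\theta\ $ & $\ N\ $ & \ $M_V$, Ref.~\cite{EK}\ & \ $M_V$, Eqn.~(\ref{masses})\ & $\ M_A\ $\\
\hline
0.1 & 0.3 & 1.28 & 2.02 & 6.67\\
0.1 & 1 & 1.88 & 3.40 & 4.86\\
\hline
0.2 & 0.1 & 1.79 & 2.46 & 6.03\\
0.2 & 0.3 & 2.28 & 3.51 & 4.74\\
0.2 & 1 & 2.43 & 3.93 & 4.30\\
\hline
0.34 & 0.1 & 2.84 & 3.49 & 4.76\\
0.34 & 0.3 & 3.00 & 3.90 & 4.32\\
0.34 & 1 & 3.05 & 4.05 & 4.17
\end{tabular}
\label{tab}
\end{table}

A resonance at $3$~TeV is possible in this class if and only if $k\gtrsim1.15$, that is, $N\sin^2\theta\lesssim0.0062$. For $2$~TeV the condition is $N\sin^2\theta\lesssim0.0030$. By Section~\ref{wsr} these thresholds remain the same when both WSRs are imposed. The light state is never accompanied by a nearly degenerate coset state, since $M_A>4.1$~TeV. In the minimizing model its coupling to longitudinal $W$ bosons is reduced by the factor $e^{-k}$, see Eqn.~(\ref{gext}).

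Light states can also be obtained by lowering $\Delta$. By Eqn.~(\ref{twosided}), the value $M_V=M_0\sqrt{H_{\Delta-1}}$ is allowed for all $N$ and $\theta$, with finite $f$ and a valid first WSR. As $N\to\infty$ it is the smallest allowed value. It equals $3$~TeV at $\Delta\simeq1.42$ and $2$~TeV at $\Delta\simeq1.16$.

This explains the light spectrum of Ref.~\cite{EK}. At weak breaking the formulas of that paper reduce to $S=8\pi v^2\,\pi^2/(6LM_V^2)$, where $L=-\ln\kappa^2\varepsilon^2-\gamma_E$ and $\varepsilon$ is the cut-off. Since $H_\delta\simeq\pi^2\delta/6$ at small $\delta$, the cut-off imitates a condensate of dimension $\Delta\simeq1+1/L$, close to a free field.

\section{Conclusions}

We have bounded the tree-level $S$ parameter of the holographic MCHM over all dilatons convex in $z^2$ and all profiles growing at least as $z^\Delta$. The results are the following:
\begin{itemize}
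\item For $\Delta=2$ the minimum of $S$ at given $N$, $f$ and $M_V$ is known exactly. It is reached only by the linear SW with $X\propto z^2$, and imposing both WSRs does not raise the infimum.
\item In the same class $M_A^2>8\pi v^2/S$. On the linear SW the sharper relation~(\ref{logmean}) holds.
\item For $1<\Delta<2$ the bound is multiplied by $H_{\Delta-1}$, which is optimal at large $N$.
\item The linear SW also minimizes the decay constant of the lightest resonance at given $N$ and $M_V$.
\end{itemize}

We have not found the exact minimum at finite $N$ for $\Delta<2$, nor decided whether Eqn.~(\ref{logmean}) extends to all convex walls. Dilatons that are not convex in $z^2$, such as the continuum background of Ref.~\cite{FPV}, are outside our assumptions. So are brane kinetic terms, higher-dimensional bulk operators and partially composite light fermions. Loop corrections and direct searches would have to be added in a full comparison with data.

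\appendix

\section{Concavity of the lightest unbroken mode}\label{appA}

The mode equation is $V=\alpha KV$, where
\be
(Kh)(y)=\int_0^y\frac{dy_1}{n(y_1)}\int_{y_1}^{y_m}\frac{dy_2}{y_2}\,n(y_2)h(y_2).
\ee
On $L^2(n\,dy/y)$ this is a positive self-adjoint operator. Its kernel is $J(\min(y,y_2))>0$, with $J(y)=\int_0^ydy_1/n$. The square of its Hilbert--Schmidt norm is
\be
2\int\frac{dy}y\,nJ^2\int_y^{y_m}\frac{dy_2}{y_2}\,n .
\ee
Near $y=0$ the integrand is $O(y\ln y)$. If $y_m=\infty$, then $\Phi'$ exceeds a positive constant at large $y$. This gives $J=O(1/n)$ and $\int_y^\infty n\,dy_2/y_2=O(n/y)$, so the integrand is $O(y^{-2})$. Thus $K$ is compact. Since its kernel is positive, the largest eigenvalue $1/\alpha$ is simple and has a positive eigenfunction $V$. The iterates $(\alpha K)^jh_0$ of $h_0=y$ therefore converge to a positive multiple of $V$.

Suppose that $h\ge0$ and that $h/y$ is non-increasing. Setting $\Phi=+\infty$ beyond $y_m$, we can write
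\be
(Kh)'(y)=\int_0^\infty dt\;e^{-[\Phi(y+t)-\Phi(y)]}\;\frac{h(y+t)}{y+t}.
\ee
Both factors are non-increasing in $y$, the first one by the convexity of $\Phi$. Hence $Kh$ is concave. It vanishes at the origin, so $Kh/y$ is again non-increasing. By induction all the iterates are concave, and so is their limit.

\section{Derivation of Eqn.~(\ref{key})}\label{appB}

For $0<\delta\le1$ introduce
\be
p(s)=\frac{e^s\,\Gamma(\delta,s)}{\Gamma(\delta)}=\frac1{\Gamma(\delta)}\int_0^\infty dt\,(s+t)^{\delta-1}e^{-t},
\qquad \bar p(s)=\frac1s\int_0^sp(t)\,dt .
\ee
Both functions are positive and non-increasing, and equal one at $s=0$. Moreover $\dot p\equiv dp/ds=p-s^{\delta-1}/\Gamma(\delta)$.

The function $\widetilde P(y)=G(y)\,p(\alpha y)$ decreases from one to zero, so it is the tail of the density $-\widetilde P'$. The ratio of this density to $ny^{\delta-1}$ is
\be
\ell(y)=\frac{\alpha^\delta}{\Gamma(\delta)}\,V'+\alpha y^{-\delta}p(\alpha y)\,(V-yV').
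\ee
Its derivative is
\be
\ell'=-\alpha y^{1-\delta}\,\dot p(\alpha y)\,V''+\alpha\,(V-yV')\left[y^{-\delta}p(\alpha y)\right]'.
\ee
Both terms are non-positive, because $\dot p\le0$, $V''\le0$ and $V\ge yV'$. By Eqn.~(\ref{order}), the tail of $ny^{\delta-1}$ is at least $\widetilde P$. Since $G\,T[n]'=V'\int_y^{y_m}n\,dy_2/y_2$, it follows that
\be
\big\langle T[n]\big\rangle_{ny^{\delta-1}}\ \ge\ \int dy\,T[n]'\,\widetilde P
=\int\frac{dy}y\,n(y)\int_0^ydy_1\,p(\alpha y_1)V'(y_1).
\ee
The two factors in the inner integral are non-increasing. Chebyshev's integral inequality bounds it from below by $\bar p(\alpha y)V(y)$. We then use $\alpha nV/y=-G'$, integrate by parts, and apply Eqn.~(\ref{G}), with $G=0$ beyond $y_m$:
\be
\alpha\,\big\langle T[n]\big\rangle_{ny^{\delta-1}}\ \ge\ 1+\int_0^\infty dy\;G\,\frac{d\bar p(\alpha y)}{dy}
\ \ge\ \int_0^\infty ds\,e^{-s}\,\bar p(s).
\ee

To evaluate the last integral let $E_1(s)=\int_s^\infty e^{-t}dt/t$ and $\tau(s)=\ln s+\gamma_E+e^sE_1(s)$. Then $\tau(0)=0$ and $\dot\tau=e^sE_1$. Using $\int_0^\infty s^{\delta-1}E_1\,ds=\Gamma(\delta)/\delta$, we find
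\be
\int_0^\infty ds\,e^{-s}\bar p=\int_0^\infty ds\,p\,E_1
=\frac1{\Gamma(\delta)}\int_0^\infty ds\,s^{\delta-1}e^{-s}\tau
=\psi(\delta)+\gamma_E+\frac1\delta=H_\delta .
\ee
This proves Eqn.~(\ref{key}). On the linear SW $T[n]=\tau(\alpha y)/\alpha$, and the same integral shows that equality holds.

\end{document}
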